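# A Short Completeness Proof for the Internal Calculus of Quantifier-Free Separation Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri, Lozes and Mansutti proved that a Hilbert-style calculus without labels or nominals is sound and complete for the quantifier-free separation logic SL(∗, −∗). We give a short, self-contained proof of this theorem, for the same calculus. Their normal forms are Boolean combinations of core formulae. Ours are disjunctions of separating conjunctions of single cells, each with an optional remainder. Eliminating ∗ then amounts to concatenation, and −∗ is handled by a cancellation lemma, with no elimination formula to write down.

**Keywords.** Separation logic, internal calculus, completeness, normal form

## 1 Introduction

**Completeness for concrete heaps.** Boolean BI [6] supplies the structural laws of separation logic [9], but says nothing about addresses, their contents or the size of a heap. Demri, Lozes and Mansutti [4, Section 3] found axioms for these features within the language of SL(∗, −∗) itself, and proved the resulting calculus sound and complete. Their full account is the 64-page article [5]. We know of no simpler proof in the literature.

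**Why another proof.** The argument of [4, 5] has three stages. Completeness is first shown for Boolean combinations of *core formulae*, which express equality, allocation, points-to and size. Next, the separating conjunction of two complete conjunctions of core literals is shown provably equivalent to an explicit conjunction of literals. Finally, the same is done for septraction, the dual of −∗. In [4] these two explicit formulae have eight and eleven families of conjuncts, and each equivalence must be derived in both directions. The difficulty is that conjunctions of literals are suited to negation but not to the separating connectives.

**Contribution of this paper.** We use normal forms suited to ∗, called *patterns*. The separating conjunction of two patterns is a pattern or a contradiction. To handle negation, we show that every sufficiently detailed pattern proves or refutes a given formula. This property passes through −∗ by adjunction and cancellation. The outcome is the full soundness and completeness theorem for SL(∗, −∗) (Theorem 10), and no result of the literature is assumed. The paper [4] also axiomatises a second logic, with guarded quantification. That is a separate theorem, which we do not treat.

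Several ideas are borrowed. The axioms, the one-cell formulae and the plan of deriving a normal form inside the calculus come from [4, 5], as does the use of the axioms to remove or add one cell at a time. That a formula counts unnamed cells only up to a threshold is known from the semantic work of Yang [10], Calcagno, Yang and O'Hearn [3] and Lozes [8]; see [2] for a similar argument on trees. Patterns resemble symbolic heaps [1]. The induction showing that state descriptions decide every formula follows Kalmár's proof for propositional logic [7].

## 2 Preliminaries

**The logic SL(∗, −∗).** With x, y ranging over a countably infinite set of program variables, the formulae are

φ ::= x = y | x ↪ y | emp | ¬φ | φ ∧ φ | φ ∗ φ | φ −∗ φ.

Fix a countably infinite set of locations. A *store* s maps variables to locations, and a *heap* h is a finite partial map from locations to locations. We write h + h′ for the union of two heaps with disjoint domains. The Boolean connectives are classical, and (s, h) satisfies

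- x = y iff s(x) = s(y);
- x ↪ y iff h(s(x)) is defined and equals s(y);
- emp iff h is empty;
- φ ∗ ψ iff h = h₁ + h₂ for some h₁, h₂ with (s, h₁) ⊨ φ and (s, h₂) ⊨ ψ;
- φ −∗ ψ iff (s, h + h′) ⊨ ψ for every h′ disjoint from h with (s, h′) ⊨ φ.

A formula is *valid* if every (s, h) satisfies it. Let ⊥ be x₀ ≠ x₀ for a fixed variable x₀, and let ⊤ be ¬⊥. We use the abbreviations

- φ −⊛ ψ := ¬(φ −∗ ¬ψ);
- alloc(x) := (x ↪ x) −∗ ⊥;
- size ≥ 0 := ⊤, size ≥ 1 := ¬emp, and size ≥ k+2 := ¬emp ∗ (size ≥ k+1);
- size = 1 := size ≥ 1 ∧ ¬(size ≥ 2).

Thus alloc(x) says that s(x) is in the domain of h, and size ≥ k says that this domain has at least k elements. Let φ[y←x] be φ with every y replaced by x. By induction on φ,

(s, h) ⊨ φ[y←x] iff (s′, h) ⊨ φ,  (1)

where s′(y) = s(x) and s′ agrees with s elsewhere.

**The calculus H.** It consists of classical propositional calculus with modus ponens, together with the following axioms and rules. The numbering is that of [4]. Here Y is any finite set of variables, and a ∸ b = max(a − b, 0).

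| | Axiom |
|---|---|
| A1 | x = x |
| A2 | φ ∧ x = y ⇒ φ[y←x] |
| A3 | x ↪ y ⇒ alloc(x) |
| A4 | x ↪ y ∧ x ↪ z ⇒ y = z |
| A7 | φ ∗ ψ ⇔ ψ ∗ φ |
| A8 | (φ ∗ ψ) ∗ χ ⇔ φ ∗ (ψ ∗ χ) |
| A11 | φ ⇔ φ ∗ emp |
| A13 | alloc(x) ∗ alloc(x) ⇔ ⊥ |
| A14 | e ∗ ⊤ ⇒ e, for e among ¬emp, x = y, x ≠ y, x ↪ y |
| A15 | ¬alloc(x) ∗ ¬alloc(x) ⇒ ¬alloc(x) |
| A16 | (alloc(x) ∧ ¬(x ↪ y)) ∗ ⊤ ⇒ ¬(x ↪ y) |
| A17 | alloc(x) ⇒ (alloc(x) ∧ size = 1) ∗ ⊤ |
| A18 | ¬emp ⇒ (size = 1) ∗ ⊤ |
| A19 | ¬(size ≥ k) ∗ ¬(size ≥ l) ⇒ ¬(size ≥ (k + l) ∸ 1) |
| A20 | alloc(x) ∧ alloc(y) ∧ x ≠ y ⇒ size ≥ 2 |
| A21 | (size = 1 ∧ ⋀_{x∈Y} ¬alloc(x)) −⊛ ⊤ |
| A22 | ¬alloc(x) ⇒ ((x ↪ y ∧ size = 1) −⊛ ⊤) |
| A23 | ¬alloc(x) ⇒ ((alloc(x) ∧ size = 1 ∧ ⋀_{y∈Y} ¬(x ↪ y)) −⊛ ⊤) |

| Rule | Premise | Conclusion |
|---|---|---|
| ∗-Intro | φ ⇒ χ | φ ∗ ψ ⇒ χ ∗ ψ |
| ∗-Adj | φ ∗ ψ ⇒ χ | φ ⇒ (ψ −∗ χ) |
| −∗-Adj | φ ⇒ (ψ −∗ χ) | φ ∗ ψ ⇒ χ |

We write ⊢ φ when φ is derivable in H. This is exactly the calculus of [5]. The calculus of [4] also contains three axioms numbered 9, 10 and 12. They follow from Lemma 2(b, c) below, so both calculi have the same theorems.

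**Lemma 1.** *H is sound.*

*Proof.* A2 follows from (1). A7, A8 and A11 hold because heaps form a partial commutative monoid, and the rules preserve validity by the clauses for ∗ and −∗. For A19, the antecedent forces k, l ≥ 1 and a heap of size at most (k − 1) + (l − 1). For A17 and A18, split off the cell at s(x), respectively any cell. For A21–A23, the required one-cell heap exists because h and Y are finite and there are infinitely many locations. The other axioms are immediate, since a heap is a partial function and the domain of h₁ + h₂ is the disjoint union of the two domains. ∎

**Derived principles.** By A1, ⊥ and ⊤ behave as the Boolean constants. By A7, A8, A11 and ∗-Intro, the connective ∗ is monotone in both arguments and, up to provable equivalence, is commutative and associative with unit emp. We use these facts and propositional reasoning silently. Call e *upward closed* if ⊢ e ∗ ⊤ ⇒ e.

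**Lemma 2.**

(a) ⊢ (φ −∗ ψ) ∗ φ ⇒ ψ.

(b) ⊢ ⊥ ∗ φ ⇒ ⊥, *and* ⊢ (φ ∨ ψ) ∗ χ ⇒ (φ ∗ χ) ∨ (ψ ∗ χ).

(c) *The formula* alloc(x) *is upward closed. So are finite conjunctions and disjunctions of upward closed formulae.*

(d) *If* ¬e *is upward closed, then* ⊢ e ∧ (φ ∗ ψ) ⇒ (φ ∧ e) ∗ (ψ ∧ e).

*Proof.* (a) Apply −∗-Adj to (φ −∗ ψ) ⇒ (φ −∗ ψ).

(b) For the first claim, apply −∗-Adj to ⊥ ⇒ (φ −∗ ⊥). For the second, let θ be the consequent. By ∗-Adj, both φ and ψ imply χ −∗ θ. Hence so does φ ∨ ψ, and −∗-Adj concludes.

(c) By (a), ⊢ alloc(x) ∗ (x ↪ x) ⇒ ⊥. So (alloc(x) ∗ ⊤) ∗ (x ↪ x) implies ⊥ ∗ ⊤, hence ⊥. Now apply ∗-Adj. Conjunctions are handled by monotonicity, and disjunctions by (b).

(d) The formula φ ∗ ψ implies ((φ ∧ e) ∨ ¬e) ∗ ((ψ ∧ e) ∨ ¬e). Distribute using (b). The three disjuncts with a factor ¬e each imply ¬e ∗ ⊤, hence ¬e. ∎

## 3 Completeness of H

Fix a finite nonempty set X of variables. We reason under the hypothesis that these variables are distinct, and remove it by substitution at the very end. Let D be the conjunction of all x ≠ y for distinct x, y ∈ X. Write

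φ ≼ ψ ("φ entails ψ") for ⊢ D ∧ φ ⇒ ψ,

and write φ ≡ ψ when φ ≼ ψ and ψ ≼ φ.

**Lemma 3.**

(a) *If* φ ≼ φ′ *and* ψ ≼ ψ′, *then* φ ∗ ψ ≼ φ′ ∗ ψ′.

(b) *If* θ ∗ φ ≼ ψ, *then* θ ≼ φ −∗ ψ.

*Proof.* Both D and ¬D are upward closed, by A14 and Lemma 2(c). For (a), Lemma 2(d) shows that D ∧ (φ ∗ ψ) implies (φ ∧ D) ∗ (ψ ∧ D), which implies φ′ ∗ ψ′. For (b), the formula (D ∧ θ) ∗ φ implies D ∧ (θ ∗ φ), hence ψ. Apply ∗-Adj. ∎

From now on, Lemma 3(a) and the distributivity laws of Lemma 2(b) are also used silently.

### 3.1 A small algebra of patterns

For Y ⊆ X, let F(Y) := ⋀_{x∈Y} ¬alloc(x), and let F := F(X). Let ∘ be a symbol outside X. The *cells* are the following formulae, for x, y ∈ X:

- x ↦ y := x ↪ y ∧ size = 1;
- x ↦ ∘ := alloc(x) ∧ size = 1 ∧ ⋀_{y∈X} ¬(x ↪ y);
- g := size = 1 ∧ F.

These are the left arguments of −⊛ in A22, A23 and A21. The first two kinds have *address* x, and they entail alloc(x), by A3 or by definition. The cell g has no address.

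A *closed pattern* is a separating conjunction of finitely many cells, no two with the same address. The cell g may be repeated, and the empty separating conjunction is emp. An *open pattern* is a closed pattern with one extra factor F. We ignore the order and bracketing of factors.

The *length* |P| of a pattern P is its number of cells. Its *shape* σ(P) is the partial map from X to X ∪ {∘} that sends x to v when x ↦ v is a factor of P. Two patterns are *compatible* if their shapes have disjoint domains.

**Example.** For X = {x}, every memory state satisfies exactly one of the six patterns

emp,  x ↦ x,  x ↦ ∘,  g ∗ F,  (x ↦ x) ∗ g ∗ F,  (x ↦ ∘) ∗ g ∗ F.

The last one says that x points to a location other than itself and that the heap has at least one more cell.

We record three facts about F:

emp ≼ F,  g ≼ F,  F ∗ F ≡ F.  (2)

For the first, A17 and A14 give alloc(x) ≼ ¬emp ∗ ⊤ ≼ ¬emp. The second holds by definition. For the third, A15 gives F ∗ F ≼ F, and conversely F ≡ F ∗ emp ≼ F ∗ F.

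**Lemma 4 (Products).** *If the patterns P and Q are not compatible, then* P ∗ Q ≡ ⊥. *Otherwise, up to* ≡, P ∗ Q *is a pattern of shape* σ(P) ∪ σ(Q) *and length* |P| + |Q|, *which is closed if both P and Q are.*

*Proof.* Two cells with the same address yield ⊥ by A13. Otherwise, concatenate the factors, merging two copies of F by (2). ∎

**Lemma 5 (Literals).** *Let P be a pattern and* x, y ∈ X.

(a) P ≼ alloc(x) *if* σ(P)(x) *is defined, and* P ≼ ¬alloc(x) *otherwise.*

(b) P ≼ x ↪ y *if* σ(P)(x) = y, *and* P ≼ ¬(x ↪ y) *otherwise.*

(c) P ≼ size ≥ k *for all* k ≤ |P|. *If P is closed, then* P ≼ ¬(size ≥ |P| + 1).

*Proof.* (a, b) Suppose σ(P)(x) = v, so that P ≼ (x ↦ v) ∗ ⊤. Lemma 2(c) gives P ≼ alloc(x). If v = y, then A14 gives P ≼ x ↪ y. If not, x ↦ v entails alloc(x) ∧ ¬(x ↪ y): by definition when v = ∘, and by A4 and D when v ∈ X. Then A16 gives P ≼ ¬(x ↪ y).

Suppose σ(P)(x) is undefined. A cell with another address entails ¬alloc(x), by A20 and D, because it entails ¬(size ≥ 2). The formulae g, F and emp entail ¬alloc(x) by (2). Hence P ≼ ¬alloc(x) by A15, and P ≼ ¬(x ↪ y) by A3.

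(c) Every cell entails ¬emp. So for 1 ≤ k ≤ |P|, the pattern P entails ¬emp ∗ ⋯ ∗ ¬emp ∗ ⊤ with k copies of ¬emp, and A14 absorbs ⊤. The case k = 0 is trivial. The second claim follows by induction on |P|, starting from emp ≼ ¬(size ≥ 1) and using A19 with l = 2. ∎

### 3.2 Formulae decided by patterns

A pattern P *decides* φ if P ≼ φ or P ≼ ¬φ. For N ∈ ℕ, a pattern is *N-sharp* if it is closed or has length at least N. A formula is *tame* if, for some N, all N-sharp patterns decide it.

Any larger N then works too, so finitely many tame formulae have a common N. It follows that tame formulae are closed under the Boolean connectives. They include ⊥ and are closed under ≡.

**Lemma 6.** *Every pattern Q is tame.*

*Proof.* Let P be (|Q| + 1)-sharp. In particular, P is closed whenever |P| ≤ |Q|.

Suppose the shapes differ at x. Either exactly one of them is defined at x, or both are and exactly one takes a certain value y ∈ X there. By Lemma 5(a, b), one pattern entails alloc(x), respectively x ↪ y, and the other entails its negation. Hence P ≼ ¬Q.

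If the shapes agree, then P and Q differ at most in the number of copies of g and in the factor F. There are four cases.

- |P| < |Q|. Then P is closed, and P ≼ ¬Q by Lemma 5(c).
- |P| > |Q| and Q is closed. Again P ≼ ¬Q by Lemma 5(c).
- |P| = |Q| and Q is closed. Then P is closed, so P = Q.
- |P| ≥ |Q| and Q is open. Then P consists of the cells of Q and a possibly empty product of copies of g and F. This product entails F by (2), so P ≼ Q. ∎

**Lemma 7 (Covering).** *For every N, the formula* ⊤ *entails a finite disjunction of N-sharp patterns. Consequently, if all N-sharp patterns decide* φ, *then* φ *is* ≡ *to a finite, possibly empty, disjunction of N-sharp patterns.*

*Proof.* Let Y ⊆ X, x ∈ X ∖ Y and Y′ = Y ∪ {x}. With v ranging over X ∪ {∘}, we claim that

F(Y) ≼ F(Y′) ∨ ⋁_v ((x ↦ v) ∗ F(Y′)),  (3)

F ≼ emp ∨ (g ∗ F).  (4)

By Lemma 2(c), ¬F(Y) and ¬F are upward closed, so Lemma 2(d) applies to F(Y) and to F.

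For (3), let C be alloc(x) ∧ size = 1. A17 gives alloc(x) ≼ C ∗ (alloc(x) ∨ ¬alloc(x)), so alloc(x) ≼ C ∗ ¬alloc(x) by A13. Lemma 2(d) then gives F(Y) ∧ alloc(x) ≼ C ∗ F(Y′). Propositionally, C ≼ ⋁_v (x ↦ v) and F(Y) ∧ ¬alloc(x) ≼ F(Y′). This proves (3).

For (4), A18 and Lemma 2(d) give F ∧ ¬emp ≼ (size = 1 ∧ F) ∗ F, which is g ∗ F.

Now start from F(∅) = ⊤, and apply (3) to each variable of X in turn, in every disjunct. This shows that ⊤ entails a finite disjunction of open patterns. Applying (4) to the factor F of an open pattern replaces that pattern by a closed one and an open one with one more cell. After N rounds, all the disjuncts P₁, …, Pₘ are N-sharp.

Finally, if every Pᵢ decides φ, then

φ ≼ ⋁ᵢ (Pᵢ ∧ φ) ≼ ⋁ {Pᵢ : Pᵢ ≼ φ} ≼ φ. ∎

### 3.3 The separating connectives preserve tameness

The axioms A21–A23 are needed only for the next lemma. It says that adding a compatible pattern cannot make a consistent formula inconsistent.

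**Lemma 8 (Cancellation).** *Let P and Q be compatible patterns, and let* θ ≼ P. *If* θ ∗ Q ≼ ⊥, *then* θ ≼ ⊥.

*Proof.* Since emp ≼ F, we may delete the factor F from Q if it is present. So let Q be closed. We use induction on |Q|, the case Q = emp being trivial.

Let Q = Q′ ∗ c, where c is a cell. From (θ ∗ Q′) ∗ c ≼ ⊥ ≼ ¬⊤, Lemma 3(b) gives

θ ∗ Q′ ≼ c −∗ ¬⊤.

We show that θ ∗ Q′ also entails c −⊛ ⊤, the negation of this formula. If c = g, this is A21. If c has address x, then the shape of the pattern P ∗ Q′ is undefined at x. So θ ∗ Q′ ≼ P ∗ Q′ ≼ ¬alloc(x) by Lemma 5(a), and A22 or A23 applies. Thus θ ∗ Q′ ≼ ⊥, and the induction hypothesis gives θ ≼ ⊥. ∎

**Lemma 9.** *Every formula whose variables lie in X is tame.*

*Proof.* We use structural induction. The atom x = y is settled by A1 or by D. The atom x ↪ y is tame by Lemma 5(b), and emp is tame by Lemma 6. The Boolean connectives preserve tameness. For the two remaining cases, let φ and ψ be tame, and choose N such that all N-sharp patterns decide both.

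*Case* φ ∗ ψ. By Lemma 7, φ and ψ are ≡ to finite disjunctions of patterns. By distributivity and Lemma 4, so is φ ∗ ψ. Hence it is tame by Lemma 6.

*Case* φ −∗ ψ. By Lemma 7, φ ≡ Q₁ ∨ ⋯ ∨ Qₘ for N-sharp patterns Qᵢ. We show that every N-sharp pattern P decides φ −∗ ψ.

If P ∗ Qᵢ ≼ ψ for all i, then P ∗ φ ≼ ψ, so P ≼ φ −∗ ψ by Lemma 3(b).

Otherwise, choose Q = Qᵢ such that P ∗ Q does not entail ψ. By Lemma 4, P and Q are compatible and P ∗ Q is a pattern. It is N-sharp, because either P and Q are both closed or one of them has length at least N. It therefore decides ψ, so P ∗ Q ≼ ¬ψ. Put θ := P ∧ (φ −∗ ψ). Using Lemma 2(a), we get both

θ ∗ Q ≼ P ∗ Q ≼ ¬ψ and θ ∗ Q ≼ (φ −∗ ψ) ∗ φ ≼ ψ.

Hence θ ∗ Q ≼ ⊥. Lemma 8 gives θ ≼ ⊥, that is, P ≼ ¬(φ −∗ ψ). ∎

**Theorem 10.** *A formula of* SL(∗, −∗) *is valid if and only if it is derivable in H.*

*Proof.* Soundness is Lemma 1. For completeness, let φ be valid, with its variables in a finite nonempty set X. We use induction on the size of X, and derive both D ⇒ φ and ¬D ⇒ φ.

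First, D ∧ P is satisfiable for every pattern P. Take a store s that is injective on X, and a location ℓ outside s(X). Let the heap send s(x) to s(y) for each factor x ↦ y, and s(x) to ℓ for each factor x ↦ ∘. For each copy of g, add one cell at a new address outside s(X). The factor F, if present, is satisfied by the empty heap.

By Lemmas 9 and 7, ¬φ is ≡ to a finite disjunction of patterns. If a pattern P occurred in it, then ⊢ D ∧ P ⇒ ¬φ. By soundness, a model of D ∧ P would falsify the valid formula φ. So the disjunction is empty, and ⊢ D ⇒ φ.

Next, let x, y ∈ X be distinct. The formula φ[y←x] is valid by (1), and its variables lie in X ∖ {y}. It is therefore derivable, by the induction hypothesis. The instance ¬φ ∧ x = y ⇒ ¬φ[y←x] of A2 now gives ⊢ x = y ⇒ φ. As this holds for all such pairs, ⊢ ¬D ⇒ φ. When X is a singleton, D is ⊤ and this step is trivial. Hence ⊢ φ. ∎

### 3.4 Where the savings come from

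**Splitting is done once.** To derive φ ∗ ψ from a conjunction of core literals, one must cut a heap into two parts with prescribed properties. We only decompose ⊤, one cell at a time, in Lemma 7. Every other splitting is a regrouping of factors.

**The magic wand is not computed.** The proof never determines which patterns entail φ −∗ ψ. It only needs each N-sharp pattern to entail this formula or its negation, and soundness selects the right alternative at the end.

**Core formulae need no separate theory.** We use neither a completeness theorem for their Boolean combinations nor the theorem of Lozes [8] that these combinations capture the logic. Lemma 5 contains all that we need about them.

The argument also covers the intermediate result of [4, Section 3.2], on the logic without −∗ and with alloc(x) as a primitive. In that calculus, Lemma 2(b) and the first claim of Lemma 2(c) are given as axioms. One omits Lemmas 2(a), 3(b) and 8 and the last case of Lemma 9. The remaining steps use neither the adjunction rules nor A21–A23.

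## 4 Conclusion

The completeness of the calculus of Demri, Lozes and Mansutti rests on four facts about patterns: they are closed under consistent products, they are tame, they cover ⊤, and they can be cancelled. We leave open whether a similar proof exists for the guarded logic of [4]. There, joining two heaps can create new paths between program variables, so Lemma 4 has no immediate counterpart.
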